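# Degeneration of $l$-adic Eisenstein classes on Siegel threefolds

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $F=\mathbb Q(\mu_N)$ and $k\ge 1$. For each prime $l$, Soulé's theorem [So] gives an isomorphism

$$K_{2k+1}(F)\otimes\mathbb Q_l\longrightarrow H^1(F,\mathbb Q_l(k+1)).$$

Geometry often produces a class on the right for all $l$ at once, together with an extension of Hodge structures. Such a family should come from one element of $K_{2k+1}(F)\otimes\mathbb Q$, but this is not known in general.

Huber and Kings [HK] proved it for the families which Anderson and Harder obtain by degenerating Eisenstein classes at a cusp of a modular curve. They identified these with explicit combinations of Soulé's cyclotomic elements. This reproved the compatibility conjecture [BlK] 6.2, first settled by Beilinson, Deligne, Huber and Wildeshaus [HW]. Kings [Ki] later gave an integral treatment, again on modular curves.

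Harder has carried the construction over to $\mathrm{Sp}_4$ ([Ha2] 2.1). There the Eisenstein classes belong to elliptic cusp forms. The constant term of the Eisenstein series suggests that the degeneration is Soulé's element times a ratio of critical $L$-values. To our knowledge, the $l$-adic statement has so far rested on the expectation that there are no "exotic" mixed Tate motives (cf. [Ha3] 1.9). We prove it by extending the main theorem of [HK] from genus one to genus two.

**Theorem.** *Let $X$ be the Siegel threefold of level $N\ge3$. Let $\mathcal V$ be the local system of highest weight $(k+m,m)$, with $k\ge1$ and $m\ge0$, normalized to be pure of weight $-k$. The Hodge classes in $H^3(X,\mathcal V(2))$ come from $K$-theory, and they span the Tate classes for every $l$. For each Hodge class and each zero-dimensional cusp there is a unique element of*

$$H^1(\Gamma(N),\operatorname{Sym}^{k+2m+2}\mathbb Q^2)\otimes K_{2k+1}(F)$$

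*whose regulators are the degenerations of the class, for all $l$ and in Hodge theory. It is an explicit sum of modular symbols tensored with cyclotomic elements.*

The formulae are in theorem 1.4.1. In contrast to [HK], the residue at the cusp need not vanish. This allows us to treat level one. For the class attached to an eigenform $f$, the quotient of degeneration by residue is

$$\pm i\,\frac{\Lambda(f,k+m+2)}{\Lambda(f,k+m+3)}\cdot\frac{\text{Soulé's element}}{\zeta(-1-k)},$$

in the sense of corollary 1.4.2.

Here is the idea. We pull Beilinson's Eisenstein symbol back to a product of two modular curves and push it forward to $X$. Lemma [Le1] and Loeffler, Skinner and Zerbes [LSZ] push forward a product of two Eisenstein symbols and land in degree four. With one symbol we land in degree three.

Near a cusp, $X$ is a torus bundle over a modular curve, up to homotopy, and the product of modular curves lies over a geodesic. Residue and degeneration are therefore modular symbols. Their coefficients are given by the theorem of Huber and Kings, which we use as an input. A local Hecke operator, as in Looijenga [Lo], keeps the two contributions apart. Finally we must show that the construction yields *all* Hodge and Tate classes. We vary the embedding and apply Fourier inversion on $\widehat{\mathbb Z}^2$.

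The cohomology at level one was known up to semisimplification by work of Harder and Petersen [Pe]. For $m=0$, Lemma [Le2] showed that the classes coming from the polylogarithm have non-trivial residues. Neither result determines the extension classes. We prove nothing in genus at least three, and we exclude $k=0$, as does [HK].

**Overview:** Chapter 1 gives the constructions and states the results. Chapter 2 contains the proofs. The local computations are collected in appendix A.

## 0 Notations and conventions

Varieties are taken over $\overline{\mathbb Q}\subset\mathbb C$. We treat two realizations in parallel: $l$-adic sheaves, with $A=\mathbb Q_l$, and mixed Hodge modules, with $A=\mathbb R$.

Geometric cohomology is written $H^i$. It has a Betti $\mathbb Q$-structure, in which $\mathbb Q(1)$ is trivialized by $2\pi i$. Absolute cohomology is written $\mathbb H^i$. In the $l$-adic case all our objects have models over number fields, and $\mathbb H^i$ is the direct limit of continuous étale cohomology over these fields. In the Hodge case it is absolute Hodge cohomology. On a point we write $\mathbb H^i(L)$. There is a functorial spectral sequence

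$$\mathbb H^i(H^q(X,\mathcal F))\Rightarrow\mathbb H^{i+q}(X,\mathcal F).\tag{1}$$

Elements of $\mathbb H^0(H^q)$ are called *invariant*. They are the Tate classes, respectively the real Hodge classes. The regulator is

$$r:K_{2k+1}(\overline{\mathbb Q})\otimes\mathbb Q\to\mathbb H^1(A(k+1)).$$

Its $l$-adic version $r_l$ is injective by [So].

Let $g\in\{1,2\}$ and let $\nu$ be the similitude character of $\mathrm{GSp}_{2g}$. A symplectic basis satisfies $\langle e_i,e_i'\rangle=1$, the other pairs being orthogonal. For a neat congruence subgroup $\Gamma\subset\mathrm{Sp}_{2g}(\mathbb Q)$ put $X_\Gamma=\Gamma\backslash\mathfrak H_g$, and let $j:X_\Gamma\to X_\Gamma^*$ be the Baily–Borel compactification.

Representations of $\mathrm{GSp}_{2g}$ give sheaves on $X_\Gamma$. The standard representation gives the Tate module $\mathcal H$, and $\nu$ gives $A(1)$. Rational similitudes with $\nu>0$ act on the tower of the $X_\Gamma$ and on these sheaves. They act trivially on Tate twists which are written out.

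Fix $k\ge1$ and $m\ge0$, and put $n=k+2m+2$. For $g=1$ let $V=\operatorname{Sym}^k\mathbb Q^2$. For $g=2$, send an element of $\operatorname{Sym}^k\mathbb Q^4\otimes\operatorname{Sym}^m(\wedge^2\mathbb Q^4)\otimes\nu^{-m}$ to a function on pairs of orthogonal vectors by

$$(v_1\cdots v_k\otimes w_1\cdots w_m)(\xi,\eta)=\prod\langle v_i,\xi\rangle\prod\langle w_i,\xi\wedge\eta\rangle .$$

Let $V$ be the image. It is dual to the span of the orbit of a highest weight vector, so it is irreducible of highest weight $(k+m,m)$. In both cases the associated sheaf $\mathcal V$ has weight $-k$.

## 1 The Eisenstein symbol and the push-forward construction

### 1.1 Residue and degeneration

A Lagrangian subspace $W\subset\mathbb Q^{2g}$ defines a zero-dimensional cusp $i:z\to X_\Gamma^*$. Let $P$ be the stabilizer of $W$, with unipotent radical $U$, and let $\mathfrak u=\operatorname{Lie}U$. Put $\Gamma_P=\Gamma\cap P$ and $\Gamma_U=\Gamma\cap U$. Let $\Gamma_W$ be the image of $\Gamma_P$ in $\mathrm{GL}(W)$. For an integer $a>1$, let $t_a\in P$ act by $a$ on $W$ and by $1$ on a Lagrangian complement. Put

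$$L_z^q=i^*R^qj_*\mathcal V(g),\qquad \mathbb L_z=\mathbb H^{2g-1}(i^*Rj_*\mathcal V(g)).$$

For $g=2$ we also need the $\mathbb Q$-vector spaces

$$D_z=H^1\big(\Gamma_W,\operatorname{Sym}^nW\otimes(\wedge^2W)^{-m-2}\big),\qquad R_z=H^1\big(\Gamma_W,\operatorname{Sym}^nW\otimes(\wedge^2W)^{-k-m-3}\big).$$

**Proposition 1.1.1.** *In the limit over $\Gamma$, the element $t_a$ acts on the non-zero $L_z^q$ by pairwise distinct scalars. It acts by $a^{k+1-g}$ on $L_z^{2g-2}$ and by $a^{-g}$ on $L_z^{2g-1}$. Moreover,*

$$L_z^0\cong A(k+1),\quad L^1_z\cong A\quad(g=1),\qquad L_z^2=D_z\otimes A(k+1),\quad L_z^3=R_z\otimes A\quad(g=2).$$

This follows from theorems of Kostant, Pink and Burgos–Wildeshaus, see A.1. The identifications for $g=2$ are fixed in A.2.

**Lemma 1.1.2.** *The group $U(\mathbb Q)$ acts trivially on $\mathbb L_W=\varinjlim_\Gamma\mathbb L_z$, and $\mathbb L_z=\mathbb L_W^{\Gamma_P}$. The eigenspaces of $t_a$ give a decomposition*

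$$\mathbb L_z=\bigoplus_i\mathbb H^i(L_z^{2g-1-i}).$$

*It is independent of the choices, and compatible with change of level and with the action of $P(\mathbb Q)^{\nu>0}$.*

*Proof.* Let $\Gamma'\subset\Gamma$ be normal. The complex $Rj_*\mathcal V$ at level $\Gamma$ is the $\Gamma/\Gamma'$-invariant part of the direct image of the complex at level $\Gamma'$. The points above $z$ are permuted transitively with stabilizer $\Gamma_P/\Gamma_P'$. This gives $\mathbb L_z=\mathbb L_W^{\Gamma_P}$.

An element $u\in U(\mathbb Q)$ acts trivially on $H^*(\mathfrak u,V)$ and on $\Gamma_W$. Hence it acts trivially on $\varinjlim L_z^q$, and unipotently on $\mathbb L_W$ by (1). Each vector is fixed by a power of $u$, and therefore by $u$.

By 1.1.1, $t_a$ acts by distinct scalars on the rows of (1). So (1) degenerates and its filtration is split by the eigenspaces. The last assertion holds because $t_a$ is central in $P/U$. □

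**Definition 1.1.3.** *Restrict $c\in\mathbb H^{2g-1}(X_\Gamma,\mathcal V(g))$ to $\mathbb L_z$. The components with $i=0$ and $i=1$ are the* residue *and the* degeneration,

$$\operatorname{res}_z(c)\in L_z^{2g-1},\qquad \operatorname{Dir}^A_z(c)\in\mathbb H^1(L_z^{2g-2}).$$

The residue depends only on the geometric class, and it is defined for all geometric classes.

**Remark:** If $\operatorname{res}_z(c)=0$, then $\operatorname{Dir}^A_z(c)$ is given by the edge map of (1). This is the construction of Anderson and Harder [Ha1], in the form used in [HK]. In general, $(t_a-a^{-g})c$ is a class of higher level with residue zero. Its degeneration is a non-zero rational multiple of that of $c$.

### 1.2 The Eisenstein symbol in genus one

Let $Y(M)=\Gamma(M)\backslash\mathfrak H$ with $M\ge3$. For $0\ne x\in\mathbb Q^2$ choose $x'$ with $\langle x,x'\rangle=1$. Let $s$ be the coordinate on $\mathfrak u$ for which $U$ acts by $x'\mapsto x'+sx$. At the cusp $\mathbb Qx$, the space $L^1$ has the basis $ds\otimes x'^k$ and $L^0$ has the basis $x^k$. We write $\operatorname{res}_x$ and $\operatorname{Dir}^A_x$ for the coordinates in these bases.

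For $\zeta\ne1$ with $\zeta^M=1$, there is an element $\lambda(\zeta)\in K_{2k+1}(\mathbb Q(\zeta))\otimes\mathbb Q$ whose Hodge regulators are the $Li_{k+1}(\sigma\zeta)$ and for which

$$r_l\lambda(\zeta)=\frac1{M^kk!}\Big(\sum_{\alpha^{l^e}=\zeta}[1-\alpha]\otimes(\alpha^M)^{\otimes k}\Big)_e$$

([HK] 1.4.4). The bracket is Soulé's element. Put $\lambda(1)=(2^{-k}-1)^{-1}\lambda(-1)$. Borel's injectivity theorem and the duplication formula for $Li_{k+1}$ give

$$\lambda(\zeta)+\lambda(-\zeta)=2^{-k}\lambda(\zeta^2).\tag{2}$$

For $\psi:\frac1M\mathbb Z^2/\mathbb Z^2\to\mathbb Q$ and primitive $x\in\mathbb Z^2$ put

$$\varrho_x(\psi)=\frac1{k!(k+2)}\sum_v\psi(v)B_{k+2}(\langle x,v\rangle),\qquad \lambda_x(\psi)=\sum_{s\in\frac1M\mathbb Z/\mathbb Z}\psi(sx)\lambda(e^{2\pi is}).$$

Here $B_{k+2}$ is the periodic Bernoulli function.

**Theorem 1.2.1 (Beilinson, Huber, Kings).**

**a)** *There are classes $\operatorname{Eis}^k(\psi)\in H^1_{\mathcal M}(Y(M),\operatorname{Sym}^k\mathcal H(1))$, linear in $\psi$, with residues $\varrho_x(\psi)$. Every system of rational residues at the cusps occurs.*

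**b)** *If $\psi(0)=0$, $\sum_v\psi(v)=0$ and $\varrho_x(\psi)=0$, then*

$$\operatorname{Dir}_x^A\operatorname{Eis}^k(\psi)=\epsilon\,r(\lambda_x(\psi)),$$

*where the sign $\epsilon$ depends only on $k$.*

See [Be] and [HK] 1.2.1, 1.2.4, 1.4.3 and 2.1.4. For the Hodge realization see also [HK2] and the remark in [HK] 2.4. Our class is $\pm M^{1-k}\operatorname{Eis}^k(\varrho^k\psi)$ in their notation. Their residue is taken with respect to $q^{1/M}$, so it is $\pm M$ times ours.

**Proposition 1.2.2.** *The formula in b) holds for every $\psi$.*

The proof is in section 2.1.

### 1.3 The push-forward construction

From now on $\Gamma\subset\mathrm{Sp}_4(\mathbb Z)$ is the principal congruence subgroup of level $N\ge3$, unless stated otherwise, and $X=X_\Gamma$. Then $\Gamma_W\cong\Gamma(N)$.

Let $B=(e_1,e_1',e_2,e_2')$ be a symplectic basis of $\mathbb Q^4$, not necessarily integral. It defines an embedding of $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$ into $\mathrm{GSp}_4$, and an equivariant map

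$$\operatorname{br}:\operatorname{Sym}^k(\mathbb Qe_1+\mathbb Qe_1')\to V,\qquad Q\mapsto Q\otimes(e_1\wedge e_1')^m .$$

Choose $M\ge3$ such that $\Delta=\Gamma(M)\times\Gamma(M)$ maps into $\Gamma$. We obtain a finite morphism $\iota:Y(M)^2\to X$ and a Gysin morphism

$$\iota_*\operatorname{pr}_1^*\operatorname{Sym}^k\mathcal H(1)\xrightarrow{\ \operatorname{br}\ }\iota_*\iota^*\mathcal V(1)\longrightarrow\mathcal V(2)[2].\tag{3}$$

The sheaves and the map $\operatorname{br}$ lift to relative Chow motives ([An], [To]). Hence there is a corresponding push-forward $\iota_*$ in motivic cohomology, compatible with realizations (see [LSZ] §6). Its target $H^3_{\mathcal M}(X,\mathcal V(2))$ is a direct summand of $K_{k+1}\otimes\mathbb Q$ of the $(k+2m)$-th power of the universal abelian surface.

**Definition 1.3.1.** *Put*

$$\operatorname{Eis}_{B,M}(\psi)=\iota_*\operatorname{pr}_1^*\operatorname{Eis}^k(\psi)\in H^3_{\mathcal M}(X,\mathcal V(2)).$$

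*Let $\mathcal E$ be the $\mathbb Q$-span of the Betti realizations of all these classes.*

Let $x,y$ be a basis of a Lagrangian $W$. The hyperbolic plane of $\mathrm{SL}(W)$ has boundary $\mathbb P(W_{\mathbb R})$, and $x\wedge y$ orients it. We write $\{x,y\}\otimes Q$ for the class in $H^1(\Gamma_W,\cdot)$ which is Poincaré dual to the geodesic from $x$ to $y$ with coefficient $Q$.

**Definition 1.3.2.** *Put*

$$\begin{aligned}\sigma_R(x,y)&=\{x,y\}\otimes x^my^{k+m+2}(x\wedge y)^{-k-m-3}\in R_z,\\ \sigma_D(x,y)&=\{x,y\}\otimes x^{k+m+1}y^{m+1}(x\wedge y)^{-m-2}\in D_z .\end{aligned}$$

*Let $d(x,y)>0$ be the covolume of $\mathbb Zx+\mathbb Zy$ relative to $W\cap\mathbb Z^4$.*

Both symbols are unchanged under $y\mapsto-y$, since the coefficient and the orientation both change sign.

### 1.4 The main theorem

Let $\operatorname{res}=\bigoplus_z\operatorname{res}_z$. Let $R_z^{\rm par}\subset R_z$ be the subspace of classes which vanish on the stabilizers of all cusps of $\Gamma_W$.

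**Theorem 1.4.1 (The main theorem).** *Let $N\ge3$, $k\ge1$ and $m\ge0$.*

**a)** *In every realization, $\mathcal E\otimes A$ is the space of invariant classes in $H^3(X,\mathcal V(2))$, and*

$$H^3(X,\mathcal V(2))=(\mathcal E\otimes A)\oplus\ker(\operatorname{res}).$$

*The space $\operatorname{res}(\mathcal E)$ contains $\bigoplus_zR_z^{\rm par}$, with equality if $m>0$.*

**b)** *For every zero-dimensional cusp $z$ there is a unique linear map*

$$\operatorname{Dir}_z:\mathcal E\to D_z\otimes K_{2k+1}(\mathbb Q(\mu_N))$$

*such that $\operatorname{Dir}^A_z(c)=r\operatorname{Dir}_z(\omega)$ in every realization, for every absolute class $c$ lifting $\omega\in\mathcal E$.*

**c)** *For the class $\omega$ of $\operatorname{Eis}_{B,M}(\psi)$ we have*

$$\begin{aligned}\operatorname{res}_z(\omega)&=\pm\frac{M^2}{N^3}\sum_{(x,y)}d(x,y)^3\,\varrho_x(\psi)\,\sigma_R(x,y),\\ \operatorname{Dir}_z(\omega)&=\pm\frac{M^2}{N^3}\sum_{(x,y)}d(x,y)^3\,\sigma_D(x,y)\otimes\lambda_x(\psi).\end{aligned}$$

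*The sums run over the pairs of cusps of $Y(M)$ which map to $z$. They are represented by primitive vectors $x\in\mathbb Ze_1+\mathbb Ze_1'$ and $y\in\mathbb Ze_2+\mathbb Ze_2'$. The signs depend only on $k$ and $m$.*

Classes for other congruence subgroups are covered by pull-back to a principal one.

Now let $z$ be the cusp of $W=\mathbb Qe_1+\mathbb Qe_2$ for the standard basis, and trivialize $\wedge^2W$ by $e_1\wedge e_2$. A cusp form $f$ of weight $n+2$ defines a linear form on $R_z$ and on $D_z$ by

$$\operatorname{per}_f(\{x,y\}\otimes Q)=\int_x^yf(\tau)Q(\tau)\,d\tau\tag{4}$$

for positively oriented $(x,y)$. Here $e_1$ is the cusp $\infty$ and $e_2+se_1$ is the cusp $s$. The polynomial $Q(\tau)$ is obtained by substituting $e_1\mapsto1$ and $e_2\mapsto-\tau$. Put $\Lambda(f,s)=(2\pi)^{-s}\Gamma(s)L(f,s)$.

**Corollary 1.4.2 (Level one).** *Let $k\ge2$ be even, and let $f$ be a cuspidal eigenform of weight $k+2m+4$ for $\mathrm{SL}_2(\mathbb Z)$. Up to a scalar there is exactly one non-zero $\mathrm{Sp}_4(\mathbb Z)$-invariant class $\omega_f\in\mathcal E\otimes\mathbb C$ whose residue is $f$-isotypic. It satisfies $\operatorname{per}_f\operatorname{res}_z(\omega_f)\ne0$, and*

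$$\frac{\operatorname{per}_f\operatorname{Dir}_z(\omega_f)}{\operatorname{per}_f\operatorname{res}_z(\omega_f)}=\pm i\,\frac{\Lambda(f,k+m+2)}{\Lambda(f,k+m+3)}\cdot\frac{k!\,\lambda(1)}{\zeta(-1-k)}\quad\text{in }K_{2k+1}(\mathbb Q)\otimes\mathbb C .$$

The $l$-adic regulator of $k!\,\lambda(1)$ is Soulé's element for $\mathbb Q$. Its Hodge regulator is $k!\,\zeta(k+1)$. Theorem and corollary are proved in section 2.5.

## 2 Proof of the main theorem

We first compute the degenerations of our classes. Then we show that there are no other invariant classes.

### 2.1 Removing the condition on the residue

*Proof.* (of proposition 1.2.2) A class in $\mathbb H^1(Y(M),\operatorname{Sym}^k\mathcal H(1))$ is determined by its residues, because $H^0$ vanishes and the cuspidal part of $H^1$ has weight $-k-1$. So the realization of $\operatorname{Eis}^k(\psi)$ is independent of $M$, and we may let $\psi$ run through $\mathbb Q[\mathbb Q^2/\mathbb Z^2]$. By $\mathrm{SL}_2(\mathbb Z)$-equivariance we may take $x=(1,0)$. Put

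$$\delta(\psi)=\operatorname{Dir}_x^A\operatorname{Eis}^k(\psi)-\epsilon\,r(\lambda_x(\psi)).$$

Let $\psi_v=\sum_{2w=v}[w]-2^{-k}[v]$. The relation

$$B_{k+2}(s)+B_{k+2}(s+\tfrac12)=2^{-k-1}B_{k+2}(2s)\tag{5}$$

shows that all residues of $\operatorname{Eis}^k(\psi_v)$ vanish. By (2) we also have $\lambda_x(\psi_v)=0$. Hence $\delta(\psi_v)=0$.

Adding a multiple of $\psi_0$ to $\psi$, we achieve $\psi(0)=0$. Adding a multiple of some $\psi_v$ with $v\ne0$, we then achieve degree zero. So 1.2.1 b) shows that $\delta$ vanishes on $\ker\varrho_x$. Thus $\delta(\psi)=\varrho_x(\psi)\kappa$ for a fixed class $\kappa$.

Let $t=t_2=\operatorname{diag}(2,1)$, and put

$$\psi=[(v_1,v_2)],\qquad\psi'=2^k\Big(\big[(v_1,\tfrac{v_2}2)\big]+\big[(v_1,\tfrac{v_2+1}2)\big]\Big).$$

We claim that $t\operatorname{Eis}^k(\psi)=\operatorname{Eis}^k(\psi')$. From the definition of the bases,

$$\operatorname{res}_{sy}=s^{k+2}\operatorname{res}_y,\qquad\operatorname{res}_{ty}(tc)=2^{k+1}\operatorname{res}_y(c).$$

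Let $y=(y_1,y_2)$ be primitive. Then $k!(k+2)\operatorname{res}_y(t\operatorname{Eis}^k(\psi))$ equals

$$2^{k+1}B_{k+2}\big(\tfrac{y_1v_2}2-y_2v_1\big)\quad(y_1\text{ even}),\qquad\tfrac12B_{k+2}(y_1v_2-2y_2v_1)\quad(y_1\text{ odd}).$$

By (5) this is $k!(k+2)\varrho_y(\psi')$ in both cases, which proves the claim.

By 1.1.1, passing from $\psi$ to $\psi'$ multiplies the degeneration at $x$ by $2^k$ and the residue by $\frac12$. By its definition, $\lambda_x$ is multiplied by $2^k$. Choosing $v$ with $\varrho_x(\psi)\ne0$, we get $2^k\kappa=\kappa/2$. So $\kappa=0$. □

### 2.2 Degeneration of the push-forward

The map $\iota$ extends to a finite map $(Y(M)^*)^2\to X^*$ which respects the strata. Apply $i^*Rj_*$ to (3). We see that the restriction of $\operatorname{Eis}_{B,M}(\psi)$ to $\mathbb L_z$ is a sum of local terms, one for each pair $(x,y)$ over $z$.

Fix such a pair and put $W=\mathbb Qx+\mathbb Qy$. The local term is the image of $\operatorname{Eis}^k(\psi)$ under

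$$\operatorname{Gy}_{\Delta,\Gamma}:\mathbb L_{\mathbb Qx}\to\mathbb L_W ,$$

the composition of $\operatorname{pr}_1^*$ with the local Gysin map. Complete $x$ and $y$ to symplectic bases $(x,x')$ and $(y,y')$ of the two planes. Define $t=t_a$ using the complement $\mathbb Qx'+\mathbb Qy'$. Then $t$ lies in $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$, and it induces the element $t_a$ of genus one on the first plane.

**Lemma 2.2.1.** $t\circ\operatorname{Gy}_{\Delta,\Gamma}=a^{-1}\operatorname{Gy}_{\Delta,\Gamma}\circ\,t$.

*Proof.* We let the neat congruence subgroups $\Delta\subset\Gamma$ vary. Write $\operatorname{vol}$ for the covolume of the rank two lattice $\Delta_P$ and of the rank three lattice $\Gamma_U$. Put

$$\widetilde{\operatorname{Gy}}_\Gamma=\frac{\operatorname{vol}(\Gamma_U)}{\operatorname{vol}(\Delta_P)}\operatorname{Gy}_{\Delta,\Gamma}.$$

Gysin maps are transitive, and for a finite étale cover the Gysin map is the trace. So replacing $\Delta$ by $\Delta'\subset\Delta$ multiplies $\operatorname{Gy}_{\Delta,\Gamma}$ by the local degree $[\Delta_P:\Delta'_P]$. Thus $\widetilde{\operatorname{Gy}}_\Gamma$ is independent of $\Delta$.

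For $\Delta\subset\Gamma'\subset\Gamma$, the local trace is the sum over $\Gamma_P/\Gamma'_P$. Since $U(\mathbb Q)$ acts trivially, we obtain

$$\widetilde{\operatorname{Gy}}_\Gamma=\sum_{\gamma\in\Gamma_W/\Gamma_W'}\gamma\circ\widetilde{\operatorname{Gy}}_{\Gamma'}.$$

The groups $\Gamma$ and $t\Gamma t^{-1}$ have the same $\Gamma_W$. Taking their intersection for $\Gamma'$, we get $\widetilde{\operatorname{Gy}}_{t\Gamma t^{-1}}=\widetilde{\operatorname{Gy}}_\Gamma$.

By transport of structure, $t\circ\operatorname{Gy}_{\Delta,\Gamma}=\operatorname{Gy}_{t\Delta t^{-1},t\Gamma t^{-1}}\circ\,t$. Conjugation by $t$ multiplies $\operatorname{vol}(\Delta_P)$ by $a^2$ and $\operatorname{vol}(\Gamma_U)$ by $a^3$. This gives the factor $a^{-1}$. □

**Proposition 2.2.2.** *In every realization, the residue of $\operatorname{Eis}_{B,M}(\psi)$ is the first sum in 1.4.1 c), and its degeneration is the regulator of the second sum.*

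*Proof.* Write the restriction of $\operatorname{Eis}^k(\psi)$ to $\mathbb L_{\mathbb Qx}$ as $c_0+c_1$, with $t$-eigenvalues $a^{-1}$ and $a^k$. The geometric class of $c_0$ is $\varrho_x(\psi)\,ds\otimes x'^k$. By 1.2.2, $c_1=\epsilon\,x^k\otimes r(\lambda_x(\psi))$.

By 2.2.1, $\operatorname{Gy}(c_0)$ has eigenvalue $a^{-2}$ and $\operatorname{Gy}(c_1)$ has eigenvalue $a^{k-1}$. So the first contributes only to the residue, and the second only to the degeneration. By functoriality of (1), both contributions are obtained by applying the geometric Gysin map, to $ds\otimes x'^k$ and to $x^k$ respectively. These images are computed in A.3.1. □

### 2.3 The span of the residues

For a line $I\subset\mathbb Q^4$ let $U_I$ be the unipotent radical of its stabilizer. For $\omega\in H^3(\Gamma,V)$ let $\omega_I\in H^3(\mathfrak u_I,V)$ be the restriction to $\Gamma\cap U_I$.

**Lemma 2.3.1.** *The classes $\omega_I$ lie in a space of dimension $0$ if $m>0$, and of dimension $1$ if $m=0$. For $I\subset W$, the class $\operatorname{res}_z(\omega)$ vanishes at the cusp $I$ of $\Gamma_W$ if and only if $\omega_I=0$.*

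*Proof.* By A.1, $H^3(\mathfrak u_I,V)$ is the $m$-th symmetric power of $I^\perp/I$. The class $\omega_I$ is fixed by a congruence subgroup of $\mathrm{SL}(I^\perp/I)$. This gives the first assertion.

Let $\mathfrak n$ be the nilradical belonging to the flag $I\subset W$. The restriction of $\operatorname{res}_z(\omega)$ to the cusp $I$ is the image of $\omega$ in

$$H^1(\mathfrak n/\mathfrak u,H^2(\mathfrak u,V))\subset H^3(\mathfrak n,V).$$

This line has torus weight $(-k-m-4,m)$. The kernel of $H^3(\mathfrak n,V)\to H^3(\mathfrak u_I,V)$ is $H^1(\mathfrak n/\mathfrak u_I,H^2(\mathfrak u_I,V))$, which has weight $(-m-3,-k-m-3)$. So the first line injects into $H^3(\mathfrak u_I,V)$. □

**Proposition 2.3.2.** *We have $\operatorname{res}(\mathcal E)=\operatorname{res}(H^3(\Gamma,V))\supset\bigoplus_zR_z^{\rm par}$, with equality if $m>0$.*

*Proof.* **Step 1: a family of classes.** Fix a symplectic basis $(e_1,e_1',e_2,e_2')$ of $\mathbb Z^4$. For primitive $y\in\mathbb Ze_2+\mathbb Ze_2'$ and $s\in\mathbb Q$ put

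$$S(y,s)=\sigma_R(e_1,y+se_1)\in\bigoplus_zR_z .$$

This depends only on $y$ and $s$ modulo $N$, because $\Gamma$ contains $1\times\Gamma(N)$ and $\Gamma_W=\Gamma(N)$. Moreover $S(-y,-s)=S(y,s)$.

For $v\in\mathbb Qe_2+\mathbb Qe_2'$ consider the symplectic basis

$$B_v=(e_1,\ e_1'+v,\ e_2+\langle v,e_2\rangle e_1,\ e_2'+\langle v,e_2'\rangle e_1).$$

The primitive vectors of its second plane are the $y+\langle v,y\rangle e_1$, and $d(e_1,y+\langle v,y\rangle e_1)=1$. Take $M$ sufficiently divisible. By 1.2.1 a) we can choose $\psi$ with non-zero residue at the cusp $e_1$ only. By 2.2.2, a rational multiple $\omega_v\in\mathcal E$ of $\operatorname{Eis}_{B_v,M}(\psi)$ satisfies

$$\operatorname{res}(\omega_v)=\int_\Pi S(y,\langle v,y\rangle)\,dy.\tag{6}$$

Here $\Pi\subset\widehat{\mathbb Z}e_2+\widehat{\mathbb Z}e_2'=\widehat{\mathbb Z}^2$ is the set of primitive vectors, with its $\mathrm{SL}_2(\widehat{\mathbb Z})$-invariant probability measure.

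Under Poincaré duality, restriction to the cusps is the boundary map on modular symbols. At a cusp $w$ it takes values in $\operatorname{Sym}^nW/w\operatorname{Sym}^{n-1}W$. So $S(y,s)$ has boundary zero at the endpoint $y+se_1$. At the endpoint $e_1$ its boundary is $0$ if $m>0$, and is $\pm y^n$ if $m=0$. This does not depend on $s$. Hence $\operatorname{res}(\omega_v-\omega_0)$ is parabolic.

**Step 2: these differences span the parabolic classes.** Let $\mu$ be a linear form on $\bigoplus_zR_z^{\rm par}\otimes\mathbb C$ which kills them, for all $v$ and all integral bases. By the Eichler–Shimura isomorphism, $\mu$ is given at each $z$ by integrating a holomorphic and an antiholomorphic cusp form of weight $n+2$, as in (4). These integrals extend $\mu$ to all of $\bigoplus_z R_z$.

Use the basis $(e_1,y)$ of $W$ and expand the two forms at the cusp $e_1$. Integrating against $(s-\tau)^{k+m+2}$ and its conjugate gives

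$$\mu(S(y,s))=\sum_{b\in\mathbb Z\smallsetminus0}c_b(y)e^{2\pi ibs/N}.$$

Up to a fixed non-zero factor, $c_b(y)$ is $|b|^{-k-m-3}$ times the $|b|$-th Fourier coefficient of the holomorphic form if $b>0$, and of the antiholomorphic form if $b<0$. Hecke's bound gives $c_b(y)=O(|b|^{-1-k/2})$. As $k\ge1$, termwise integration is allowed and the series converges absolutely. By Step 1, $c_b(y)$ depends only on $y$ modulo $N$, and $c_{-b}(-y)=c_b(y)$.

Let $[b]:\Pi\to\widehat{\mathbb Z}^2$ be multiplication by $b$. Consider the finite complex measure

$$\theta=\sum_{b\ne0}[b]_*(c_b(y)\,dy)$$

on $\widehat{\mathbb Z}^2$. Every character of $\widehat{\mathbb Z}^2$ has the form $y\mapsto e^{2\pi i\langle v,y\rangle/N}$. By (6), its integral against $\theta$ is $\mu(\operatorname{res}\omega_v)$. By assumption this is independent of $v$. So $\theta$ is a multiple of the Dirac measure at $0$.

The sets $b\Pi$ with $b\ge1$ are pairwise disjoint and do not contain $0$. On $b\Pi$, the measure $\theta$ is the image of

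$$\big(c_b(y)+c_{-b}(-y)\big)dy=2c_b(y)\,dy$$

under the injective map $[b]$. Hence all $c_b$ vanish. So both cusp forms attached to $\mathbb Qe_1+\mathbb Qe_2$ are zero. Every Lagrangian has this form for some integral basis, and so $\mu=0$.

**Step 3: arbitrary residues.** Let $\omega\in H^3(\Gamma,V)$. If $m>0$, then $\operatorname{res}(\omega)$ is parabolic by 2.3.1, and we are done.

Let $m=0$ and $I=\mathbb Qe_1$. By Step 1, the boundary of $\operatorname{res}(\omega_0)$ is supported on the flags $I\subset\mathbb Qe_1+\mathbb Qy$. Two such flags are $\Gamma$-equivalent only if the vectors $y$ agree modulo $N$ up to sign. In that case the symbols $S(y,0)$ are equal, so there is no cancellation.

By 2.3.1 it follows that $(\omega_0)_I\ne0$, and that $(\omega_0)_J=0$ for all lines $J$ not equivalent to $I$. Subtract from $\omega$ a multiple of such a class for each orbit of lines, so that all $\omega_J$ vanish. The residue is then parabolic, and Step 2 applies. □

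### 2.4 Two weight arguments

**Lemma 2.4.1.**

**a)** *An invariant class in $H^3(X,\mathcal V(2))$ with $\operatorname{res}=0$ is zero.*

**b)** *For $c\in\mathbb H^3(X,\mathcal V(2))$, the degeneration $\operatorname{Dir}_z^A(c)$ depends only on the geometric class of $c$.*

*Proof.* a) Write $X^*=X\sqcup C\sqcup Z$, where $Z$ is the set of zero-dimensional cusps and $C$ is a disjoint union of open modular curves. Put $\mathcal K=Rj_*\mathcal V(2)$. The kernel of $\operatorname{res}$ is the image of $H^3_c(X\sqcup C,\mathcal K)$. So it is an extension of a subquotient of $H_c^3(C,\mathcal K)$ by the image of $H^3_c(X,\mathcal V(2))$. The latter image is pure of weight $-k-1\ne0$.

Now consider the groups $H_c^p(C,R^{3-p}j_*\mathcal V(2))$. For $p=0$ the group vanishes because $C$ is affine. For $p=2$ it vanishes because, by A.1, the sheaf is a non-trivial symmetric power. For $p=1$ it is

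$$H^1_c\big(C,\operatorname{Sym}^{k+m+1}\mathcal H(-m)\big).$$

The Hodge filtration of this group jumps only at $-k-1$ and $m+1$. By [Fa], the same numbers give its Hodge–Tate weights. Neither is zero. So $\ker(\operatorname{res})$ has no trivial subquotient, over any number field.

b) Suppose that the geometric class of $c$ is zero. By (1), $\operatorname{Dir}^A_z(c)$ lies in the image of $\mathbb H^1(H^2(X,\mathcal V(2)))\to\mathbb H^1(L_z^2)$. As $X$ is smooth, $H^2(X,\mathcal V(2))$ has weights at least $-k-2$. On the other hand, $L^2_z$ is pure of weight $-2k-2<-k-2$. So the map is zero. □

### 2.5 End of proof

*Proof.* (of theorem 1.4.1) The classes in $\mathcal E$ are motivic, hence invariant. By 2.3.2, every class differs from an element of $\mathcal E\otimes A$ by a class with residue zero. Together with 2.4.1 a), this proves a).

Define $\operatorname{Dir}_z$ on the generators of $\mathcal E$ by the formula in c), at first with values in $D_z\otimes K_{2k+1}(\overline{\mathbb Q})$. Suppose that a combination of generators vanishes in $\mathcal E$. Then its $l$-adic degeneration vanishes by 2.4.1 b). By 2.2.2 and the injectivity of $r_l$, the corresponding combination of the sums in c) vanishes too. So $\operatorname{Dir}_z$ is well defined. The same facts show that it has the required regulators and that it is unique.

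It remains to descend to $F=\mathbb Q(\mu_N)$. The variety $X$, the sheaf $\mathcal V$ and the cusps are defined over $F$, and 1.1.1 holds for the action of $\operatorname{Gal}(\overline{\mathbb Q}/F)$. By 2.4.1 a), this group fixes every $\omega\in\mathcal E$.

It also respects the decomposition 1.1.2. To see this, take a prime $p\equiv1\bmod N$. The Hecke correspondence which classifies Lagrangian subgroups of the $p$-torsion is defined over $F$. Its first projection has three points over $z$, of local degrees $1$, $p(p+1)$ and $p^3$. So the point of degree one is rational over $F$. The branch through it is $\tau\mapsto p\tau$, and it induces $t_p^{\pm1}$ on $\mathbb L_z$ up to a scalar.

Hence $r_l\operatorname{Dir}_z(\omega)$ is Galois invariant, and so is $\operatorname{Dir}_z(\omega)$. Galois descent for rational $K$-theory finishes the proof. □

*Proof.* (of corollary 1.4.2) Take the standard basis, $M=N$ and $\psi=[0]$. For all $x$ and $y$ we have

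$$d(x,y)=1,\qquad\varrho_x(\psi)=-\frac{\zeta(-1-k)}{k!},\qquad\lambda_x(\psi)=\lambda(1).$$

Sum the class over $\mathrm{Sp}_4(\mathbb Z/N)$ and rescale. By 1.4.1 c) we obtain a level one class $\omega$ with

$$\operatorname{res}_z(\omega)=\Sigma_R,\qquad\operatorname{Dir}_z(\omega)=\pm\Sigma_D\otimes\frac{k!\,\lambda(1)}{\zeta(-1-k)}.\tag{7}$$

Here $\Sigma_R$ and $\Sigma_D$ are the averages of $\sigma_R(e_1,e_2)$ and $\sigma_D(e_1,e_2)$ under $\mathrm{SL}_2(\mathbb Z/N)$.

Next we compute the action of the Hecke operator $T(p)$. It is a sum over the Lagrangians of $\mathbb F_p^4$, with representatives in $P(\mathbb Q)$ of similitude $p$. Let $h$ be the restriction of a representative to $W$.

- There are $p^3$ representatives with $h=p$.
- There is one with $h=1$.
- For each sublattice of index $p$ in $W\cap\mathbb Z^4$, there are $p$ for which $h$ has this image.

By A.1, a representative acts on $H^1(\mathfrak u,V)$ by $p\det(h)^{-m-2}\operatorname{Sym}^nh$, and on $H^2(\mathfrak u,V)$ by $p^{k+2}\det(h)^{-k-m-3}\operatorname{Sym}^nh$. Summing, we find that $T(p)$ acts on residue and degeneration by the same operator

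$$p^{k+2}+p+p^{-m}T_p ,$$

where $T_p$ is the Hecke operator on $H^1(\mathrm{SL}_2(\mathbb Z),\operatorname{Sym}^n)$. So a polynomial in the $T(p)$ turns $\omega$ into a class $\omega_f$ which satisfies (7) with $\Sigma_R$ and $\Sigma_D$ replaced by their $f$-isotypic parts.

From (4) we get

$$\operatorname{per}_f\Sigma_R=(-i)^{k+m+3}\Lambda(f,k+m+3),\qquad\operatorname{per}_f\Sigma_D=(-i)^{m+2}\Lambda(f,m+2).$$

The first value is non-zero, since the Euler product converges absolutely there. The functional equation gives $\Lambda(f,m+2)=\pm\Lambda(f,k+m+2)$. As $k$ is even, the formula follows.

Finally, the residue of a level one class is fixed by $\operatorname{diag}(1,-1)\in\mathrm{GL}(W)$. This condition cuts out a line in the two-dimensional $f$-isotypic space. All cusps are conjugate under $\mathrm{Sp}_4(\mathbb Z)$, so uniqueness follows from 2.4.1 a). □

## A The local situation

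### A.1 Lie algebra cohomology

Let $g=2$, $W=\mathbb Qe_1+\mathbb Qe_2$ and $I=\mathbb Qe_1$. Consider a diagonal similitude which acts on $e_i$ by $u_i$. We write $(p,q)$ for the character $u_1^pu_2^q\nu^{(k-p-q)/2}$. By Kostant's theorem [Ko], each of the following groups is irreducible under the Levi subgroup, with the highest weight shown.

| $i$ | $H^i(\mathfrak u,V)$ | $H^i(\mathfrak u_I,V)$ |
|---|---|---|
| $0$ | $(k+m,\ m)$ | $(k+m,\ m)$ |
| $1$ | $(k+m,\ -m-2)$ | $(m-1,\ k+m+1)$ |
| $2$ | $(m-1,\ -k-m-3)$ | $(-m-3,\ k+m+1)$ |
| $3$ | $(-m-3,\ -k-m-3)$ | $(-k-m-4,\ m)$ |

We use the theorem of Pink [Pi], and its Hodge version by Burgos and Wildeshaus [BuW], in the following form.

- At $z$, the stalk of $R^qj_*\mathcal V$ is $\bigoplus_iH^{q-i}(\Gamma_W,H^i(\mathfrak u,V))$. A summand on which $t_a$ acts by $a^s$ is a sum of copies of $A(s)$. At principal level $N$ this holds over $\mathbb Q(\mu_N)$.
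- On the boundary curve of $I$, the sheaf $R^qj_*\mathcal V$ is attached to $H^q(\mathfrak u_I,V)$, viewed as a representation of $\mathrm{GL}(I^\perp/I)$. This group acts on $I$ by the determinant.

As $k\ge1$, each $H^i(\mathfrak u,V)$ is a non-trivial irreducible representation of $\mathrm{SL}(W)$. The group $\Gamma_W$ is free and Zariski dense in $\mathrm{SL}(W)$. Hence $L_z^0=0$, and $L_z^{i+1}$ is given by $H^1(\Gamma_W,H^i(\mathfrak u,V))$. For $i=0,1,2,3$ the exponent $s$ is $k+m$, $k-1$, $-2$, $-m-3$.

In genus one, the exponents for $x^k$ and $ds\otimes x'^k$ are $k$ and $-1$. This proves 1.1.1.

On the boundary curve, the table gives

$$R^1j_*\mathcal V=\operatorname{Sym}^{k+m+1}\mathcal H(-1),\qquad R^2j_*\mathcal V=\operatorname{Sym}^{k+m+1}\mathcal H(-m-2).$$

### A.2 Two explicit cocycles

Identify $\mathfrak u$ with the symmetric matrices $T=(s_{ij})$ by $Te_j'=\sum_is_{ij}e_i$. Put

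$$\xi=\xi_1e_1'+\xi_2e_2',\qquad\eta=\xi_2e_1-\xi_1e_2 .$$

These vectors are orthogonal. We identify forms of degree $n$ in $\xi$ with $\operatorname{Sym}^nW$ by $\xi_i=e_i$.

Let $T_\xi\in\mathfrak u$ be the map $w\mapsto\langle\eta,w\rangle\eta$. It has $s_{12}=-\xi_1\xi_2$. Let $\Omega_\xi\in\wedge^2\mathfrak u$ be the contraction of $\partial_{11}\wedge\partial_{12}\wedge\partial_{22}$ with the linear form

$$T\mapsto\langle T\xi,\xi\rangle=\xi_1^2s_{11}+2\xi_1\xi_2s_{12}+\xi_2^2s_{22}.$$

For cocycles $c$ of degree one and two respectively, put

$$\alpha(c)=c(T_\xi)(\xi,\eta),\qquad\beta(c)=c(\Omega_\xi)(\eta,\xi).$$

Both are forms of degree $n$ in $\xi$, and both maps are $\mathrm{SL}(W)$-equivariant.

The map $\alpha$ kills coboundaries, because $T_\xi$ kills $\xi$ and $\eta$. The bivector $\Omega_\xi$ belongs to the plane of those $T$ for which $T\xi$ is a multiple of $\eta$. Such $T$ kill $\eta$ and $\eta\wedge\xi$. So $\beta$ kills coboundaries as well.

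We have $\langle e_1,\xi\rangle=\xi_1$, $\langle e_1',\eta\rangle=-\xi_2$ and $\langle e_1\wedge e_1',\eta\wedge\xi\rangle=\xi_1\xi_2$. Hence

$$\begin{aligned}\alpha\big(ds_{12}\otimes\operatorname{br}(e_1^k)\big)&=(-1)^{m+1}e_1^{k+m+1}e_2^{m+1},\\ \beta\big(ds_{11}\wedge ds_{12}\otimes\operatorname{br}(e_1'^k)\big)&=(-1)^ke_1^me_2^{k+m+2}.\end{aligned}\tag{8}$$

In particular $\alpha$ and $\beta$ are non-zero. By A.1, the maps

$$\alpha\otimes(e_1\wedge e_2)^{-m-2},\qquad\beta\otimes(e_1\wedge e_2)^{-k-m-3}$$

are therefore $\mathrm{GL}(W)$-equivariant isomorphisms from $H^1(\mathfrak u,V)$ and $H^2(\mathfrak u,V)$ onto the coefficient modules of $D_z$ and $R_z$. Since $U$ acts trivially on cohomology, they do not depend on the symplectic basis adapted to $W$. These are the identifications used in 1.1.1.

### A.3 The geometric Gysin map

**Lemma A.3.1.** *In the situation of 2.2, the geometric local Gysin map sends*

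$$x^k\mapsto\pm\frac{M^2d(x,y)^3}{N^3}\sigma_D(x,y),\qquad ds\otimes x'^k\mapsto\pm\frac{M^2d(x,y)^3}{N^3}\sigma_R(x,y).$$

*The signs depend only on $k$ and $m$.*

*Proof.* We compute in Betti cohomology, using the basis $(x,x',y,y')$. In these coordinates $\Delta_P$ has covolume $M^2$, and $\Gamma_U$ has covolume $N^3d(x,y)^{-3}$.

Consider the subsets of $\mathfrak H_2$ on which the minimum of the quadratic form $\operatorname{Im}\tau$ on the non-zero vectors of a $\Gamma_W$-stable lattice exceeds a large constant. Their quotients by $\Gamma_P$ are the intersections of $X$ with a basis of neighbourhoods of $z$. These sets and their preimages in $\mathfrak H\times\mathfrak H$ are convex. So we have to compute the Gysin map of the proper map

$$\Delta_P\backslash(\mathfrak H\times\mathfrak H)\to\Gamma_P\backslash\mathfrak H_2 .$$

Let $\mathcal C\subset\operatorname{Sym}^2W_{\mathbb R}$ be the positive cone, and let $\mathcal C_0$ be the subcone of diagonal matrices. Modulo scaling, $\mathcal C$ is the hyperbolic plane and $\mathcal C_0$ is the geodesic from $x$ to $y$. The imaginary part makes $\Gamma_P\backslash\mathfrak H_2$ a bundle over $\Gamma_W\backslash\mathcal C$ with fibre $\mathbb T^3=\Gamma_U\backslash U(\mathbb R)$. With $\mathbb T^2=\Delta_P\backslash\mathbb R^2$, our map factors as

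$$\mathbb T^2\times\mathcal C_0\to\mathbb T^3\times\mathcal C_0\to\Gamma_P\backslash\mathfrak H_2 .$$

The cohomology of the tori is computed by invariant forms, that is, by Lie algebra cochains. Let $c$ be a closed invariant $V$-valued form on $\mathbb T^2$. Let $c'$ be a closed invariant $V^\vee$-valued form on $\mathbb T^3$ of degree $2-\deg c$. Then

$$\int_{\mathbb T^2}c\wedge c'=\pm\frac{\operatorname{vol}(\Delta_P)}{\operatorname{vol}(\Gamma_U)}\int_{\mathbb T^3}ds_{12}\wedge c\wedge c',$$

because both integrands are constant. By Poincaré duality, the first Gysin map sends $c$ to $\pm M^2N^{-3}d(x,y)^3\,ds_{12}\wedge c$.

The second map is the base change of $\mathcal C_0\to\Gamma_W\backslash\mathcal C$. So it sends $Q\in H^i(\mathfrak u,V)$ to $\pm\{x,y\}\otimes Q\in H^1(\Gamma_W,H^i(\mathfrak u,V))$.

Apply this to $c=\operatorname{br}(x^k)$ and to $c=ds_{11}\otimes\operatorname{br}(x'^k)$, and use (8). All orientations are transported from one fixed symplectic basis, so the signs depend only on $k$ and $m$. □
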